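# The Exact Limit of List Factoring for the List Update Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best published competitive ratio for list update is 1.6, attained by the randomized algorithm COMB. It is proved by *list factoring*, which compares the algorithm with the optimum separately on each pair of items. Ambühl, Gärtner and von Stengel showed that projective online algorithms cannot improve on 1.6 in the partial cost model, and left the standard, full cost model open. We show that the barrier lies in the method itself and needs no assumption on the algorithm. For every $c<1.6$ and $k\ge2$, on a sufficiently long list no randomized algorithm is $c$-competitive on all $k$-item sublists, even if it knows the whole request sequence in advance. We also solve the open problem: 1.6 is optimal for projective algorithms in the full cost model. The proof uses Ramsey's theorem and Hilbert's inequality in place of a classification of algorithms.

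**Keywords:** linear lists, online algorithms, competitive analysis, Ramsey theory.

**AMS subject classifications:** 68W27, 68W40, 68P05, 05D10.

## 1 Introduction

In the *list update problem*, $n$ items are kept in a linear list and a sequence $\sigma$ of requests to them must be served. Accessing position $i$ costs $i$ in the standard *full cost model* [18], and $i-1$ in the *partial cost model*. The accessed item may then be moved forward for free. Any other exchange of adjacent items is a *paid exchange* and costs one unit. Costs are partial costs unless we say otherwise. A randomized algorithm $A$ is *$c$-competitive* if
$$E[A(\sigma)]\le c\cdot \mathrm{OPT}(\sigma)+b$$
for all $\sigma$, where OPT is the offline optimum. The constant $b$ may depend on $n$.

Move-to-front is 2-competitive [18]. Randomization gives better ratios, as shown by Irani [13], by Reingold, Westbrook and Sleator [17] with BIT, and by Albers [2] with TIMESTAMP. The mixture COMB of the last two is 1.6-competitive [4], and this is still the best published bound (see [1]). Teia [19] proved a lower bound of 1.5. In the partial cost model it has been raised to 1.50115 [6, 7].

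The analysis of COMB, like most others, uses *list factoring*, which goes back to Bentley and McGeoch [10]. The cost is split among pairs of items, and each pair is compared with the optimum for a two-item list. The method applies directly to *projective* algorithms, where the order of two items depends only on the requests to those two.

Ambühl, Gärtner and von Stengel [8] classified the deterministic projective algorithms. They proved that no mixture of them beats 1.6 in the partial cost model. This leaves several ways around the barrier.

- The theorem does not cover the full cost model. This is the first open problem of [8]. Lower bounds above 1.5 were published there for particular projective algorithms [3, 11].
- An algorithm can be analyzed through pairs without being projective. Pairwise information guides the 1.5-competitive algorithm for four items in [5], and a recent algorithm for a variant with uniform costs [9].
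- One could analyze triples or larger sublists instead of pairs.

**Our results.** We show that none of these gives a ratio below 1.6, as long as the comparison with the optimum is made one sublist at a time.

Let $A_{xy}(\sigma)$ be the number of paid exchanges of $x$ with $y$, plus the number of accesses to one of them while the other is in front. For a set $S$ of items, let $A_S(\sigma)$ be the sum of $A_{xy}(\sigma)$ over the pairs in $S$. Let $\sigma_S$ be the subsequence of requests to $S$, and $\mathrm{OPT}(\sigma_S)$ its optimal cost on the list that contains only $S$.

**Definition 1.** An algorithm is *$c$-competitive on all $k$-sublists* if there is a constant $b$ such that
$$E[A_S(\sigma)]\le c\cdot\mathrm{OPT}(\sigma_S)+b \tag{1}$$
for every $\sigma$ and every set $S$ of $k$ items. It is so *against full cost* if (1) holds with $\mathrm{OPT}(\sigma_S)+|\sigma_S|$ in place of $\mathrm{OPT}(\sigma_S)$. The algorithm may be offline: for each $\sigma$ it may choose any distribution over the ways of serving $\sigma$.

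Our main result, Theorem 13, says that for every $c<1.6$ and $k\ge2$, no algorithm is $c$-competitive on all $k$-sublists of a sufficiently long list. COMB attains 1.6 on all sublists, so the bound is exact. In this sense COMB is optimal even among algorithms that see the future.

Theorem 14 deduces that projective algorithms cannot beat 1.6 in the full cost model. It covers every algorithm whose *expected* cost on a pair depends only on the requests to that pair.

We do not determine the optimal competitive ratio of list update. An algorithm may still beat 1.6 by losing on some sublists and gaining on others. Our theorem shows that every algorithm with a ratio below 1.6 on long lists has to make such trades.

The proof has three steps. Ramsey's theorem finds a family of items on which the probable order of a pair depends only on how its requests interleave. Hilbert's inequality shows that this dependence is additive, because the probabilities come from linear orders. Additivity then forces the ratio 1.6.

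Several ingredients are borrowed. Our two-item sequence is essentially half of the sequence $\phi$ of [8], and the random offsets that hide the request counts also come from there. Rounds that treat all pairs at once were used by Teia [19]. The use of Ramsey's theorem to make an algorithm order-invariant follows Yao [20] and Moran, Snir and Manber [15]. Lemma 11 is the standard dyadic bound for triangular truncation [14]. Related multiscale estimates for linear orders appear in [12].

Section 2 collects facts about list factoring. Section 3 introduces additive pair rules, and Section 4 proves the lower bound for them. Section 5 extracts such a rule from an arbitrary algorithm. Section 6 proves the main theorems.

## 2 List Factoring

We first check that Definition 1 describes a method of proving competitiveness. The case $k=2$ is list factoring.

**Lemma 2.** An algorithm that is $c$-competitive on all $k$-sublists is $c$-competitive.

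*Proof.* The total cost is the sum of the pair costs, and each pair lies in $\binom{n-2}{k-2}$ sets $S$. Restricting an optimal solution to $S$ gives a way of serving $\sigma_S$. Hence
$$\sum_S A_S(\sigma)=\binom{n-2}{k-2}A(\sigma),\qquad \sum_S\mathrm{OPT}(\sigma_S)\le\binom{n-2}{k-2}\mathrm{OPT}(\sigma).$$
Now sum (1) over $S$. ∎

COMB is 1.6-competitive on all 2-sublists [4]. Applying the same summation inside a set $S$ shows that it is 1.6-competitive on all $k$-sublists, for every $k$.

**Definition 3.** An algorithm is *factorable* if $E[A_{xy}(\sigma)]=E[A_{xy}(\sigma_{\{x,y\}})]$ for all $\sigma,x,y$.

Projective algorithms in the sense of [8], deterministic or randomized, are factorable. Indeed, for each deterministic algorithm in the mixture, the successive orders of $x,y$ are determined by $\sigma_{\{x,y\}}$, and so is their cost. As in [8], we assume here that rearrangements use no superfluous exchanges.

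**Lemma 4.** If a factorable algorithm is $c$-competitive in the full cost model, then it is $c$-competitive on all $k$-sublists against full cost, for every $k\le n$.

*Proof.* Factorability gives $E[A_S(\sigma)]=E[A_S(\sigma_S)]$. This is at most the expected full cost of $A$ on $\sigma_S$. An offline algorithm can bring $S$ to the front with at most $n^2$ exchanges and then ignore the other items. So
$$E[A_S(\sigma)]\le c\,(\mathrm{OPT}(\sigma_S)+|\sigma_S|+n^2)+b. \qquad∎$$

## 3 Additive Pair Rules

In this section and the next, all words are over the letters $x,y$. The empty word is $\epsilon$, and a *run* is a maximal block of equal letters. The word $\bar u$ arises from $u$ by exchanging $x$ and $y$. We write $u\sim u'$ if $u'$ is a rearrangement of $u$. Given an integer $R$, a word is *admissible* if each letter occurs in it at least once and at most $R$ times.

A pair rule records the behavior of two items. The number $q(u,v)$ stands for the probability that $x$ is in front of $y$ when $u$ has been served and $v$ is still to come. The number $\gamma(u,z,v)$ stands for the probability that the requested item $z$ is behind the other item before or after its request.

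**Definition 5.** A *pair rule of range $R$* assigns numbers $q(u,v)$ and $\gamma(u,z,v)$ in $[0,1]$ to all ways of writing an admissible word as $uv$, or as $uzv$ with a letter $z$. These numbers satisfy:

- (R1) $q(\bar u,\bar v)=1-q(u,v)$ and $\gamma(\bar u,\bar z,\bar v)=\gamma(u,z,v)$.
- (R2) $\gamma(u,y,v)\ge q(u,yv)$ and $\gamma(u,y,v)\ge q(uy,v)$.

The *cost* of a word is $\gamma(w)=\sum_{w=uzv}\gamma(u,z,v)$. The rule is *regular* if $\gamma(w)\le18r$ for every admissible word $w$ with $r$ runs.

A *site* is a pair of adjacent, different letters inside $u$ or inside $v$. The rule is *additive* if the following holds for both $q$ and $\gamma$ and any two disjoint sites. The change in value caused by transposing the letters at one site is the same whether or not the other site has been transposed.

Every rearrangement is a product of adjacent transpositions. By telescoping, an additive rule therefore satisfies
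$$q(Ps,v)-q(P's,v)=q(Ps',v')-q(P's',v') \tag{2}$$
for $P\sim P'$, $s\sim s'$, $v\sim v'$, and
$$\gamma(u,z,v)+\gamma(u',z,v')=\gamma(u,z,v')+\gamma(u',z,v) \tag{3}$$
for $u\sim u'$, $v\sim v'$.

All conditions in Definition 5 are preserved when time is reversed, that is, when all words are read from right to left.

Regularity makes a request at a random place in a long run cheap.

**Lemma 6.** Let the rule be regular, and let $V,V'$ have $r$ runs altogether. Let $\ell,\ell'$ be independent, each uniform on an interval of at least $M$ nonnegative integers. If all the words involved are admissible, then
$$E\,\gamma(Vy^{\ell},y,y^{\ell'}V')\le 36(r+1)/M .$$

*Proof.* Let the intervals have sizes $M_1$ and $M_2$. The terms with a given value of $\ell+\ell'$ belong to different positions of one word with at most $r+1$ runs, so they sum to at most $18(r+1)$. There are fewer than $M_1+M_2$ such values. Divide by $M_1M_2$. ∎

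Next we split the cost into a part due to the past and a part due to the future. The *type* of $(u,v)$ is $\theta=(i,j,i',j')$, where $u\sim x^iy^j$ and $v\sim x^{i'}y^{j'}$. Define
$$\begin{aligned}
\alpha_y(u,v)&=q(u,\,y^{j'}x^{i'}), & \alpha_x(u,v)&=1-q(u,\,x^{i'}y^{j'}),\\
\beta_y(u,v)&=q(x^iy^j,\,v), & \beta_x(u,v)&=1-q(y^jx^i,\,v).
\end{aligned}$$
Thus $\alpha_z$ is the probability that $z$ is behind even when the future is arranged in its favor. It depends on $v$ only through $i',j'$. The numbers $\beta_z$ are the time reverses of the $\alpha_z$. All four lie in $[0,1]$, and (R1) gives $\alpha_x(u,v)=\alpha_y(\bar u,\bar v)$.

**Lemma 7.** Let the rule be additive.

(a) The sums $\mu=\alpha_x+\alpha_y$ and $\nu=\beta_x+\beta_y$ depend only on the type $\theta$, and $\mu(\theta)+\nu(\theta)\ge1$.

(b) If $u\sim x^iy^j$ and $v\sim x^{i'}y^{j'}$, then
$$\gamma(u,y,v)\ge\alpha_y(u,yv)+\beta_y(uy,v)-\gamma(x^iy^j,\,y,\,y^{j'}x^{i'}).$$
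The same holds with the roles of $x$ and $y$ exchanged.

*Proof.* The first claim of (a) is (2) with $s=s'=\epsilon$. Evaluating $\mu$ at $u=y^jx^i$ and $\nu$ at $v=y^{j'}x^{i'}$ gives
$$\mu+\nu=2-q(y^jx^i,\,x^{i'}y^{j'})+q(x^iy^j,\,y^{j'}x^{i'})\ge1 .$$

For (b), put $u'=x^iy^j$ and $v'=y^{j'}x^{i'}$ in (3). By (R2),
$$\gamma(u,y,v')\ge q(u,yv')=\alpha_y(u,yv),\qquad \gamma(u',y,v)\ge q(u'y,v)=\beta_y(uy,v).$$
The statement for $x$ follows from (R1). ∎

## 4 The Lower Bound for Additive Rules

Let $K\ge2$ and $T\ge M\ge3$ be integers. Consider the random word
$$w=x^Iy^J\;\psi_1\cdots\psi_K\;y^{J'}x^{I'},\qquad \psi_h=xy\;\,y^{a_1}x^{a_2}\;\,yxyx\;\,x^{a_3}y^{a_4}. \tag{4}$$
The *offsets* $I,J,I',J'$ are uniform on $\{T+1,\dots,2T\}$. The exponents $a_1,\dots,a_4$ are uniform on $\{M,\dots,2M-1\}$ and are drawn afresh for each $h$. All choices are independent.

The *core* $\psi_1\cdots\psi_K$ has length at most $L=9KM$. So $w$ is admissible for $R=4T+L$.

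**Theorem 8.** For every $K\ge2$ there are $M$ and $T$ such that every regular additive pair rule of range $R=4T+9KM$ satisfies $E\,\gamma(w)\ge 8K-9$.

The optimum pays 5 for each $\psi_h$, as we verify in Section 6, so this gives the ratio $8/5$. The plan is to show that the past contributes $8\mu$ per period and the future contributes $8\nu$, with $\mu$ and $\nu$ averaged over types.

Write each period as
$$\psi_h=x\;\,y^{a_1+1}\;x^{a_2}\;\,yxy\;\,x^{a_3+1}\;y^{a_4},$$
and call its four long blocks *bursts*. The $4K$ burst lengths are independent, and each is uniform on $M$ consecutive integers. Between consecutive bursts lies a *gap* of zero, one or three letters. Any four consecutive gaps consist of two empty gaps, one of length one, and one of length three.

Let $\Theta=\{T+1,\dots,2T\}^4$, and let $\mu_0,\nu_0$ be the averages of $\mu,\nu$ over $\Theta$. For a word $s$ with $|s|\le4$ and a type $\theta$, put
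$$f_\theta(s)=\alpha_y(x^gy^{g'}s,\;v),$$
where $g$, $g'$ and $v$ are chosen so that the type is $\theta$. Let $f(s)$ be the average of $f_\theta(s)$ over $\Theta$. Put $\delta=K/M+L/T$. All constants in $O(\cdot)$ are absolute.

The first lemma says that a burst hides the earlier history.

**Lemma 9.** Cut $w$ inside the core, after a specified burst of $y$ and a fixed word $s$ that follows it, with $|s|\le4$. At this cut,
$$E\,\alpha_y=f(s)+O(\delta),\qquad E\,\alpha_x=\mu_0-f(s)+O(\delta).$$
After a burst of $x$ followed by $\bar s$, the same holds with $\alpha_x$ and $\alpha_y$ exchanged.

*Proof.* Let the cut have type $\theta=(i,j,i',j')$ and past $Vy^\ell s$, where $y^\ell$ is the burst. Let $V^\circ\sim V$ have all its letters $x$ first. We omit the second argument of $\alpha_y$, which is the same throughout. By (2),
$$\alpha_y(Vy^\ell s)-\alpha_y(V^\circ y^\ell s)=\alpha_y(Vs\,y^\ell)-\alpha_y(V^\circ s\,y^\ell).$$

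Condition on all random choices except $\ell$ and $J'$. Then $V$ and $i'$ are fixed, while $\ell$ and $j'$ are independent and uniform on intervals of at least $M$ integers. By (R2),
$$0\le\alpha_y(Vs\,y^\ell)\le\gamma(Vs\,y^\ell,\,y,\,y^{j'-1}x^{i'}).$$
Since $Vs$ has $O(K)$ runs, Lemma 6 bounds the expectation by $O(K/M)$. The same bound holds for $V^\circ$. As $\alpha_y(V^\circ y^\ell s)=f_\theta(s)$, we obtain
$$E\,\alpha_y=E\,f_\theta(s)+O(K/M).$$

Given the core, $\theta$ is uniform on a translate of $\Theta$ by at most $L$ in each coordinate. Its distribution is therefore within total variation distance $4L/T$ of the uniform distribution on $\Theta$. Hence
$$E\,f_\theta(s)=f(s)+O(L/T),\qquad E\,\mu(\theta)=\mu_0+O(L/T).$$
Together with $\alpha_x=\mu-\alpha_y$, this proves the first statement.

For a burst of $x$, apply the same argument to $\bar w$, using $\alpha_x(u,v)=\alpha_y(\bar u,\bar v)$. ∎

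The first inequality of the next lemma is what raises the ratio from 1.5 to 1.6.

**Lemma 10.** We have $f(xyx)+f(xyxy)\ge f(xx)$. Moreover $f(xx)\le\mu_0$ and $f(\epsilon)\le108/T$.

*Proof.* Fix $\theta=(i,j,i',j')\in\Theta$ and let $\bar\theta=(j,i,j',i')$. Put $P=x^{i-2}y^{j-2}$ and $P'=y^{j-2}x^{i-2}$. By (2),
$$\alpha_y(P\,yxyx)+\alpha_y(P'\,yyxx)=\alpha_y(P'\,yxyx)+\alpha_y(P\,yyxx).$$
The first term is $f_\theta(xyx)$ and the last is $f_\theta(xx)$. The second is at most $\mu(\theta)$. The third equals
$$\mu(\theta)-\alpha_x(P'\,yxyx)=\mu(\theta)-f_{\bar\theta}(xyxy).$$
Hence $f_\theta(xyx)+f_{\bar\theta}(xyxy)\ge f_\theta(xx)$. Now average over $\Theta$, which is invariant under $\theta\mapsto\bar\theta$.

The second claim follows from $\alpha_y\le\mu$. For the third, (R2) gives $f_\theta(\epsilon)\le\gamma(x^iy^j,y,y^{j'-1}x^{i'})$, and Lemma 6 applies with $r=2$ and intervals of size $T$. ∎

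*Proof of Theorem 8.* Condition on the core and apply Lemma 7(b) to each of its requests. By Lemma 6 and the randomness of the offsets, each subtracted term has expectation at most $108/T$. Therefore
$$E\,\gamma(w)\ge E\sum_{\rm core}\alpha_z+E\sum_{\rm core}\beta_z-108L/T. \tag{5}$$
Here $z$ is the requested letter, $\alpha_z$ is taken just before the request, and $\beta_z$ just after it.

In the first sum, assign to each gap its own requests and the first two requests of the next burst. If the gap is empty, assign the first three requests of the next burst. No request is assigned twice, and we drop the remaining terms, which are nonnegative. Table 1 gives the expected contributions according to Lemma 9, for a gap that follows a burst of $y$. The values after a burst of $x$ are the same.

| Gap | Assigned requests | Expected contribution, up to $O(\delta)$ |
|---|---|---|
| empty | $xxx$ | $3\mu_0-f(\epsilon)-f(x)-f(xx)$ |
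| $x$ | $xyy$ | $\mu_0-f(\epsilon)+f(x)+f(xy)$ |
| $xyx$ | $xyxyy$ | $2\mu_0-f(\epsilon)+f(x)-f(xy)+f(xyx)+f(xyxy)$ |

*Table 1: The cost due to the past.*

Four consecutive gaps contribute twice the first row and each other row once. By Lemma 10, this total is
$$9\mu_0-4f(\epsilon)-2f(xx)+f(xyx)+f(xyxy)\;\ge\;8\mu_0-O(1/T).$$
The $4K-1$ gaps contain $K-1$ disjoint groups of four. So the first sum in (5) has expectation at least $(K-1)(8\mu_0-O(\delta))$.

Read backwards, $w$ again consists of two offsets, $4K$ independent bursts with the same cyclic pattern of gaps up to reflection, and two more offsets. The argument used nothing else about $w$. Applied to the time-reversed rule, it bounds the expectation of the second sum from below by $(K-1)(8\nu_0-O(\delta))$.

By Lemma 7(a), $\mu_0+\nu_0\ge1$. Thus
$$E\,\gamma(w)\ge8(K-1)-O(K^2/M+KL/T).$$
Choosing first $M$ and then $T$ large makes the error at most 1. ∎

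## 5 From Arbitrary Algorithms to Additive Rules

So far we have not used that a list is a linear order. This fact enters through the following lemma, where $\|W\|$ denotes the spectral norm.

**Lemma 11.** Let $\mathcal X,\mathcal Y$ be disjoint sets of size $p$, and let $W$ be a real $\mathcal X\times\mathcal Y$ matrix. For every linear order $\prec$ on $\mathcal X\cup\mathcal Y$,
$$\Big|\sum_{X\prec Y}W_{XY}\Big|\le\|W\|\,p\,\lceil\log_2 2p\rceil .$$

*Proof.* Split the ordered set into two halves, and continue recursively. Each pair $X\prec Y$ is separated by exactly one split. Suppose a split has $a$ elements of $\mathcal X$ in its first half and $a'$ elements of $\mathcal Y$ in its second. It contributes the sum of an $a\times a'$ submatrix, which has absolute value at most
$$\|W\|\sqrt{aa'}\le\|W\|(a+a')/2 .$$
Splits at the same depth involve disjoint elements, so together they contribute at most $\|W\|p$. There are at most $\lceil\log_2 2p\rceil$ depths. ∎

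We use the $N\times N$ matrix $H$ with $H_{ss'}=1/(s-s')$ for $s\ne s'$ and zero diagonal. Hilbert's inequality states that $\|H\|\le\pi$. (Indeed, $H$ is a section of the Toeplitz operator whose symbol $\sum_{d\ne0}e^{\mathrm i d\varphi}/d=\mathrm i(\pi-\varphi)$, $0<\varphi<2\pi$, is bounded by $\pi$.) On the other hand,
$$D:=\sum_{s>s'}H_{ss'}=\sum_{d=1}^{N-1}\frac{N-d}{d}\ge N(\ln N-1). \tag{6}$$

Put $\kappa=\binom k2$. For a sequence $\tau$ on $k$ items, let $\mathrm{OPT}^\circ(\tau)$ be its optimal cost when the initial order may be chosen freely. By (R1), the cost $\gamma(\tau_{\{x,y\}})$ does not depend on which item of a pair is called $x$.

**Theorem 12.** Let $R\ge1$, $k\ge2$ and $1\le c<2$. Suppose that for arbitrarily large $n$ some algorithm is $c$-competitive on all $k$-sublists. If $k\ge2R+1$, it suffices that this holds against full cost. Then there is an additive pair rule of range $R$ such that
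$$\sum_{\{x,y\}}\gamma(\tau_{\{x,y\}})\le c\cdot\mathrm{OPT}^\circ(\tau)+5\kappa \tag{7}$$
for every sequence $\tau$ on $k$ items in which each item occurs between 1 and $R$ times.

*Proof.* For each large integer $N$ we construct an approximate rule. Then we let $N$ tend to infinity.

**A universal sequence.** Take $m$ time *slots* $1,\dots,m$, with $m$ specified below. Create one item for each nonempty set of at most $R$ slots, and identify the item with this set. The sequence $U$ goes through the slots in order. In each slot it requests, in any fixed order, all items that contain the slot. Take $n$ large enough for these items. Any further items are never requested.

We may assume that $b$ in (1) is a positive integer. Run the algorithm on $b$ consecutive copies of $U$, and look at a uniformly random copy. This gives a random way of serving $U$ from a random initial list. From now on, probabilities refer to this random solution.

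The optimum for a sublist can rearrange it at cost at most $\kappa$ before each copy. In the full cost case we also have $|U_S|\le kR\le\kappa$. Dividing (1) by $b$ shows, in both cases, that
$$E[\text{cost on }S]\le c\,(\mathrm{OPT}^\circ(U_S)+2\kappa)+1\le c\cdot\mathrm{OPT}^\circ(U_S)+5\kappa \tag{8}$$
for every set $S$ of $k$ items. Since $\mathrm{OPT}^\circ(U_S)\le k^2R$, every pair of items has expected cost at most $B=5k^2R$.

**A homogeneous set of slots.** A *pattern* is an expression $u\bullet v$ or $u\bullet z\bullet v$ whose letters form an admissible word. An *embedding* assigns increasing slots to its symbols. The slots assigned to the letters $x$ form an item $X$, and those assigned to the letters $y$ form an item $Y$. The end of a slot assigned to $\bullet$ is a *checkpoint*. Each embedded pattern has an event:

- for $u\bullet v$, that $X$ is in front of $Y$ at the checkpoint;
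- for $u\bullet z\bullet v$, that the item of the letter $z$ is behind the other item at one or both checkpoints.

For each $d\le2R+2$, color every $d$-set of slots by the probabilities of these events for all patterns with $d$ symbols, rounded down to multiples of $1/N$. The number of colors does not depend on $m$.

Ramsey's theorem [16] states that, for given $d$, $h$ and number of colors, every coloring of the $d$-subsets of a sufficiently large set is constant on the $d$-subsets of some $h$-set. Apply it for each $d$ in turn, with $m$ large enough. We get a set $\mathcal H$ of slots such that any two embeddings of one pattern in $\mathcal H$ have probabilities within $1/N$ of each other. We require
$$|\mathcal H|\ge 2kR+2R+4N+3G+3,\qquad\text{where } G=N^5B.$$

Define $q_N(u,v)$ and $\gamma_N(u,z,v)$ by the embeddings in the first slots of $\mathcal H$. Then (R1) holds exactly. Condition (R2) holds up to $1/N$, because the event for two checkpoints contains the corresponding event for each of them.

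**The cost bound.** Given $\tau$, take the first $2|\tau|+1$ slots of $\mathcal H$. Use them alternately for checkpoints and for the requests of $\tau$. This defines a set $S$ of $k$ items with $U_S=\tau$, up to names.

Consider a request to $z$, another item $z'\in S$, and the window between the two adjacent checkpoints. The item $z'$ is not requested in this window. If the pair has no paid exchange there, its order can change only when $z$ moves forward after its access. So if $z$ is behind $z'$ at either checkpoint, the pair pays at least one unit in the window, for the access or for an exchange.

The windows are disjoint. Hence (8) gives (7) for $\gamma_N$, up to an error of $2R\kappa/N$.

**Additivity of $q$.** Take a pattern with two disjoint sites. Let $p_{\pm\pm}$ be the values of $q_N$ for its four variants, where $+$ means that the site reads $yx$ and $-$ means that it reads $xy$. We must show that
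$$\Delta=p_{++}+p_{--}-p_{+-}-p_{-+}$$
tends to zero.

Going through the pattern from left to right, reserve $2N$ slots of $\mathcal H$ for each site and one slot for every other symbol. For $1\le s,t\le N$, let the item $X_{st}$ consist of

- the slots of all letters $x$ outside the sites,
- slot number $2s-1$ of the first site, and
- slot number $2t-1$ of the second site.

Define $Y_{s't'}$ in the same way from the letters $y$, using slots $2s'$ and $2t'$. If $s\ne s'$ and $t\ne t'$, the pair $X_{st},Y_{s't'}$ embeds the variant given by the signs of $s-s'$ and $t-t'$. All these embeddings share the same checkpoint.

Give the pair the weight $H_{ss'}H_{tt'}$. Let $Z$ be the total weight of the pairs whose event occurs. Each of the four sign classes has total absolute weight $D^2$, so
$$\big|E[Z]-D^2\Delta\big|\le4D^2/N. \tag{9}$$
The weight matrix is $H\otimes H$, which has norm at most $\pi^2$. Applying Lemma 11 to the list at the checkpoint gives
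$$|Z|\le\pi^2N^2\lceil\log_2 2N^2\rceil. \tag{10}$$
By (6), $D^2$ is of order $N^2\log^2N$. So (9) and (10) imply $\Delta=O(1/\log N)$.

**Additivity of $\gamma$.** By symmetry it suffices to treat a pattern $u\bullet x\bullet v$. We use the same construction, with $\gamma_N$ in place of $q_N$, but reserve $G$ disjoint consecutive triples of slots of $\mathcal H$ for the symbols $\bullet\,x\,\bullet$. Any one triple can be used. The items $Y_{s't'}$ do not depend on this choice and are not requested in these windows.

If the relative order of the items $Y_{s't'}$ differs at the two checkpoints of a triple, then two of them had a paid exchange in between. The expected total number of paid exchanges among them is at most $N^4B$. So for some triple, their order differs with probability at most $N^4B/G=1/N$. Use this triple. Then (9) holds as before.

Suppose the items $Y_{s't'}$ have the same order at both checkpoints. Insert each $X_{st}$ into this order at the later of its two positions. In the resulting linear order, $X_{st}$ is behind $Y_{s't'}$ exactly when the event for that pair occurs. Lemma 11, applied to the reversed order, gives (10).

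In the remaining case, which has probability at most $1/N$, we use $|Z|\le4D^2$. Again $\Delta=O(1/\log N)$.

**The limit.** There are finitely many patterns, so $(q_N,\gamma_N)$ converges along a subsequence. All the errors above tend to zero. The limit is an additive pair rule that satisfies (7). ∎

## 6 The Lower Bound for Arbitrary Algorithms

It remains to find sequences on $k$ items that show the word (4) to every pair at once and are still cheap for the optimum.

**Theorem 13.** For every $c<1.6$ and $k\ge2$ there is an $n_0$ such that no randomized algorithm, online or offline, is $c$-competitive on all $k$-sublists of a list with $n\ge n_0$ items. If $k$ is sufficiently large in terms of $c$, the same holds against full cost.

*Proof.* We may assume $c\ge1$. Choose $K$ so that
$$8K-9>c\,(5K+2)+5. \tag{11}$$
Take $M,T,R$ from Theorem 8. They depend only on $c$. For the statement about full cost, require $k\ge2R+1$.

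Suppose the theorem fails. Then Theorem 12 provides an additive pair rule of range $R$ that satisfies (7).

*The rule is regular.* Let $w'$ be an admissible word with $r$ runs. Divide $k$ items into two groups of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Replace each run $x^a$ of $w'$ by $a$ consecutive requests to each item of the first group in turn. Treat the runs of $y$ in the same way with the second group.

Move-to-front serves the resulting sequence at cost at most $rk(k-1)=2r\kappa$. At least $\kappa/2$ pairs have one item in each group, and each of them sees the word $w'$. So (7) gives
$$\gamma(w')\le4cr+10\le18r .$$

*A hard sequence.* Name the items $z_1,\dots,z_k$. A *round* goes through all items, in ascending or descending order of index. In a *single* round each item is requested once. In a *long* round each item is requested a random number of times in succession, independently of all other choices.

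The sequence $\tau$ begins with an ascending long round whose lengths are uniform on $\{T+1,\dots,2T\}$. Then the following rounds are repeated $K$ times, with lengths uniform on $\{M,\dots,2M-1\}$:

1. one ascending single round;
2. one descending long round;
3. two descending single rounds;
4. one ascending long round.

The sequence ends with a descending long round whose lengths are uniform on $\{T+1,\dots,2T\}$.

For $x=z_i$ and $y=z_j$ with $i<j$, the subsequence $\tau_{\{x,y\}}$ has exactly the distribution of $w$ in (4).

To serve $\tau$, start with the list $z_1,\dots,z_k$. Leave the list unchanged in single rounds, and use move-to-front in long rounds. A single round costs $\kappa$. The long rounds alternate in direction, so each goes through the current list from front to back, costs $\kappa$, and reverses the list. There are $5K+2$ rounds, so
$$\mathrm{OPT}^\circ(\tau)\le(5K+2)\kappa .$$

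Taking expectations in (7) and dividing by $\kappa$ gives $E\,\gamma(w)\le c\,(5K+2)+5$. Theorem 8 gives $E\,\gamma(w)\ge8K-9$. This contradicts (11). ∎

The next theorem answers the question of [8].

**Theorem 14.** For every $c<1.6$ there is an $n_0$ such that no factorable algorithm is $c$-competitive in the full cost model on $n\ge n_0$ items. In particular, COMB is an optimal projective algorithm in the full cost model.

*Proof.* Combine Lemma 4 with the second statement of Theorem 13. The matching upper bound is that of [4]. ∎

Theorem 13 also has a form that mentions no algorithm. Suppose that the cost of each pair is multiplied by a weight, for example the cost of comparing the two keys. The weighted sum of the two-item optima is a lower bound on the weighted optimum. COMB shows that this bound is within a factor 1.6, up to an additive constant. The factor cannot be improved.

**Corollary 15.** For every $c<1.6$ and $b\ge0$ there are a sequence $\sigma$ and weights $\omega_{xy}\ge0$ with sum 1 such that every way $A$ of serving $\sigma$ satisfies
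$$\sum_{\{x,y\}}\omega_{xy}A_{xy}(\sigma)>c\sum_{\{x,y\}}\omega_{xy}\,\mathrm{OPT}(\sigma_{\{x,y\}})+b .$$

*Proof.* Take $k=2$ and $n=n_0$ in Theorem 13. For some $\sigma$, no distribution over solutions satisfies (1) for all pairs, since otherwise these distributions would define an offline algorithm. Only the finitely many solutions without superfluous exchanges need to be considered. Apply the minimax theorem to the game in which one player picks a solution, the other picks a pair, and the payoff is $A_{xy}(\sigma)-c\cdot\mathrm{OPT}(\sigma_{\{x,y\}})$. ∎

## 7 Conclusions

The ratio 1.6 is the exact limit of comparing an algorithm with the optimum on each sublist of a fixed size. This holds for all algorithms, with or without knowledge of the future, and in both cost models.

The optimal competitive ratio is not determined by these results. They do identify what a better algorithm must overcome. The obstruction is the four-term identity behind Lemma 10, and the weights $H\otimes H$ that enforce it are concentrated on very special pairs. An analysis below 1.6 must use the fact that the true cost gives all pairs the same weight.

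Because of Ramsey's theorem, our lists are extremely long, whereas the theorem of [8] holds for projective algorithms on three items. Some condition on the length is necessary for general algorithms, since 1.5 is attainable on four items [5]. It is open how fast the best ratio on all pairs approaches 1.6 as $n$ grows. It would also be interesting to find the exact limit of list factoring in the paid exchange models of [17].
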